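# Anosov flows in every homology cobordism class of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that homology cobordism does not obstruct Anosov flows. Every closed oriented 3-manifold $Y$ is homology cobordant to infinitely many hyperbolic manifolds $N$ carrying an Anosov Reeb flow. More precisely, $N$ embeds smoothly in $Y\times[0,1]$ and cuts it into two pieces, each of which deformation retracts onto one end. Hence the cohomology ring and linking form of any closed oriented 3-manifold, and every element of the homology cobordism group, are realized by hyperbolic manifolds with Anosov Reeb flows. One can also require that $\pi_1(N)$ and $\pi_1(Y)$ have the same finite quotients up to any prescribed order.

## 1. Introduction

### 1.1. Context

It is not known which closed 3-manifolds carry an Anosov flow. Several obstructions are available. Such a manifold is aspherical and its fundamental group has exponential growth. If it is a circle bundle, it finitely covers a unit tangent bundle [Gh]. Some hyperbolic manifolds are excluded because they have no taut foliation, and others by a finer study of their foliations [Yu]. We refer to [Po] for a survey.

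In the other direction, the surgeries of Goodman [Go] and Fried [Fr] produce many examples, and Foulon and Hasselblatt [FH] obtained Anosov Reeb flows on hyperbolic manifolds. Some control on homology was recently achieved by Béguin, Bonatti, Ma and Yu [BBMY]. For each $g\geq2$, they realize every element of a finite index subgroup of $\mathrm{Sp}(2g,\mathbb Z)$ as the homological monodromy of a fibered manifold with an Anosov flow. As far as we know, no construction reaches an arbitrary homology type. This leaves open the homological part of the existence problem.

**Question 1.1.** *Does every homology cobordism class of closed oriented 3-manifolds contain a manifold with an Anosov flow? Can this manifold be hyperbolic? In particular, does an Anosov flow restrict the cohomology ring or the linking form?*

We have not seen the question stated in this form, but its analogues have a long history. Every class contains an irreducible manifold (Livingston [Li]), and even a hyperbolic one (Myers [My]). Ruberman [Ru] made the cobordism invertible. Auckly, Kim, Melvin and Ruberman [AKMR] obtained an equivariant version with twisted coefficients, and Mukherjee [Mu] found Stein fillable representatives. The answer is not always positive: some homology spheres are not homology cobordant to any Seifert manifold (see the introduction of [AKMR]).

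### 1.2. Main results

Manifolds and cobordisms are smooth, and closed 3-manifolds are connected and oriented. An *Anosov Reeb flow* is an Anosov flow generated by the Reeb field of a contact form. It preserves a volume, so it is transitive. We answer Question 1.1 completely.

**Theorem 1.2.** *Every closed 3-manifold is homology cobordant to a hyperbolic 3-manifold carrying an Anosov Reeb flow.*

We will deduce this from a more precise statement.

**Theorem 1.3.** *Let $Y$ be a closed 3-manifold and let $m\geq1$. There are infinitely many pairwise non-homeomorphic closed hyperbolic 3-manifolds $N$ with the following properties.*

1. *$N$ carries an Anosov Reeb flow with orientable stable and unstable foliations.*
2. *$N$ embeds in $Y\times(0,1)$ and cuts $Y\times[0,1]$ into two pieces $W_0,W_1$, where $W_i$ deformation retracts onto $Y\times\{i\}$.*
3. *The projection $p:N\to Y$ has degree one. It induces isomorphisms in homology and cohomology with coefficients in every local system on $Y$.*
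4. *For every group $G$ of order at most $m$, the map $p$ induces a bijection $\mathrm{Hom}(\pi_1Y,G)\to\mathrm{Hom}(\pi_1N,G)$.*

By items 2 and 3, $W_0$ is an invertible homology cobordism from $Y$ to $N$, which gives Theorem 1.2.

### 1.3. Examples and comments

**Corollary 1.4.** *There are closed hyperbolic 3-manifolds with Anosov Reeb flows that:*

1. *represent any given element of the homology cobordism group of integral homology spheres;*
2. *have the cohomology ring and the linking form of any given closed 3-manifold;*
3. *have any given alternating trilinear form on $\mathbb Z^b$ as their triple cup product;*
4. *embed smoothly in $S^4$ and cut it into two contractible pieces.*

The first two items are immediate. The third uses Sullivan's realization theorem [Su]. The fourth is the case $Y=S^3$.

**Remark 1.5.** The weak stable foliation of the flow is a co-orientable, $\mathbb R$-covered taut foliation with zero Euler class. So homology cobordism does not obstruct these foliations either. On the other hand, $p$ cannot be a homotopy equivalence in general, since $N$ is aspherical.

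The proof presents $N$ as an open book. We change its monodromy by Dehn–Fried surgeries on periodic orbits lying in pages, as is done for fibers in [BBMY]. Surgeries on fiberwise covers of geodesic flows were used by Bowden and Mann [BM]. The fact that extra turns of the flow are paid for by boundary twists also appears in the padding surgery of Barthelmé, Salmoiraghi and Tsang [BST, Section 7]. We need an explicit count of these turns, together with the Reeb property, so we give full proofs.

The difficulty is that boundary twists change the homology cobordism class. We cancel each of them by an opposite twist along a separating curve. This cancellation uses up turns, at a fixed cost per twist. However, the number of turns supplied by one boundary twist grows with the genus of the page, and the genus can be increased without changing the class.

### 1.4. Organization of the paper

Section 2 collects the tools. In Section 3, we construct Anosov Reeb flows on open books with enough boundary twists. In Section 4, we associate to $Y$ a surface $\Sigma$ and a family of monodromies. Section 5 shows that the corresponding open books split $Y\times[0,1]$ as required. The proof of Theorem 1.3 is completed in Section 6.

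## 2. Open books, framings and Dehn–Fried surgeries

### 2.1. Open books and framings

Let $\Sigma$ be a compact oriented surface with one boundary component. We write $\mathrm{Mod}(\Sigma)$ for its mapping class group relative to the boundary, $\tau_c$ for the Dehn twist along $c$, and $\tau_\partial$ for the boundary twist. The open book with page $\Sigma$ and monodromy $\varphi$ is denoted by $\mathrm{OB}(\Sigma,\varphi)$. Replacing $\varphi$ by $\varphi^{-1}$ reverses its orientation. With a base point on $\partial\Sigma$, we have
$$\pi_1\mathrm{OB}(\Sigma,\varphi)=\pi_1\Sigma\,/\,\langle\!\langle x^{-1}\varphi_*(x)\rangle\!\rangle. \tag{1}$$

A *framing* of $\Sigma$ is a nowhere vanishing vector field $V$. It assigns a winding number $w(c)$ to each oriented simple closed curve $c$. Homotopy classes of framings are determined by their winding numbers, and they form an affine space over $H^1(\Sigma;\mathbb Z)$. We say that a mapping class *preserves* $V$ if it preserves its homotopy class. Since $\partial\Sigma$ is connected, it makes no difference whether homotopies are relative to the boundary.

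One has $w(\tau_a(c))=w(c)\pm\langle c,a\rangle w(a)$. Hence twists along separating curves preserve every framing. A non-separating simple closed curve is *admissible* if its winding number is zero.

**Theorem 2.1** (Calderon–Salter [CS]). *If $\Sigma$ has genus at least $5$, the subgroup of $\mathrm{Mod}(\Sigma)$ preserving a framing is generated by the twists along admissible curves.*

### 2.2. Dehn–Fried surgeries and Reeb flows

Let $X$ be a transitive Anosov vector field with orientable foliations on a closed 3-manifold $M$. Let $L$ be a finite union of periodic orbits. The blow-up $\widehat M$ of $M$ along $L$ replaces each orbit $\gamma\subset L$ by its torus of normal directions. The field $X$ lifts to a field $\widehat X$ tangent to $\partial\widehat M$.

On the torus of $\gamma$, let $\lambda_\gamma$ be the class of the section given by the stable direction, oriented by the flow. Let $\mu_\gamma$ be the meridian, oriented by the right-hand rule. The *Dehn–Fried surgery of indices $(n_\gamma)$* collapses each torus along circles of class $\mu_\gamma+n_\gamma\lambda_\gamma$ transverse to $\widehat X$. The result is orbit equivalent to a transitive Anosov flow [Fr, Sh]. Its foliations are orientable, because they are orientable outside a link.

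**Fact 2.2** (see [BBMY, Section 2]). *Suppose that $\gamma$ lies in a page of an open book and that $\lambda_\gamma$ is the page framing. Then the index $n$ surgery inserts $\tau_\gamma^{\pm n}$ in the monodromy at that page. The sign depends only on conventions.*

We will recognize Reeb flows as follows.

**Proposition 2.3.** *Let $\omega$ be a closed 1-form on $\widehat M$ with integer periods and with $\omega(\widehat X)>0$. Suppose that $\omega(\mu_\gamma+n_\gamma\lambda_\gamma)<0$ for every $\gamma\subset L$, with $L$ nonempty. Then the surgered flow is orbit equivalent to an Anosov Reeb flow.*

*Proof.* The form $\omega$ defines a fibration $\widehat M\to\mathbb R/\mathbb Z$. A fiber is transverse to $\widehat X$ and meets every orbit in bounded time. Its boundary has intersection number $\omega(\mu_\gamma+n_\gamma\lambda_\gamma)$ with the new meridian of $\gamma$, up to a sign independent of $\gamma$. The fiber therefore gives a Birkhoff section of the surgered flow, whose total multiplicities along the boundary orbits are these numbers, up to that sign (see [Fr] and [ABM, Section 2]).

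For one orientation of the manifold, all the multiplicities are positive. By Asaoka, Bonatti and Marty [ABM, Theorem A], an Anosov flow with a positive Birkhoff section is skew $\mathbb R$-covered. By Marty [Ma], a skew $\mathbb R$-covered Anosov flow is orbit equivalent to an Anosov Reeb flow. ∎

## 3. Construction of Anosov Reeb flows on open books with many boundary twists

In this section, $\Sigma$ has genus $g\geq2$ and one boundary component, and $V$ is a framing. We fix a hyperbolic metric on $\Sigma$, obtained from a once-cusped surface by removing the cusp neighbourhood bounded by the horocycle of length $1$. Simple closed geodesics do not meet this neighbourhood. We represent admissible curves by geodesics and orient each of them once and for all.

If $c$ is admissible, the angle from $V$ to $\dot c$ lifts to a function $\theta_c:c\to\mathbb R$, unique up to a multiple of $2\pi$. The *height* $h(c)$ is the least integer such that some lift satisfies
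$$0<\theta_c<\theta_c+\pi<2\pi h(c).$$
It depends only on the metric and on $V$ along $c$. The height of a word $\tau_{c_1}^{n_1}\cdots\tau_{c_r}^{n_r}$ in admissible twists is $h(c_1)+\dots+h(c_r)$.

**Theorem 3.1.** *Let $e\geq7$ be an integer and set $k=e(2g-1)-1$. If $\varphi$ is given by a word in admissible twists of height at most $k$, then $\mathrm{OB}(\Sigma,\tau_\partial^e\varphi)$ carries an Anosov Reeb flow with orientable foliations.*

The strategy is the following. We cap off $\Sigma$ with a cone point of order $e$. The open book with monodromy $\tau_\partial^{\pm e}$ is then a $k$-fold cover of the unit tangent bundle, so the direction of the geodesic flow makes $k$ turns as we go through the pages. This leaves room to place the curves of the word, as periodic orbits, in disjoint slabs. The same disjointness will give the Reeb property.

### 3.1. A cover of a geodesic flow

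Glue to $\Sigma$ a disc with metric $dr^2+f(r)^2dt^2$, where $0\leq r\leq r_0$ and $t\in\mathbb R/2\pi\mathbb Z$. We require that

- $f(r)=\sinh(r)/e$ near $0$;
- $f(r)=\exp(r-r_0)/2\pi$ near $r_0$;
- $f''>0$ on $(0,r_0]$.

Such a function exists when $1<r_0<e/2\pi$, and this interval is nonempty because $e\geq7$. We obtain a closed negatively curved orbifold $O$ with one cone point of order $e$. Its unit tangent bundle $U$ is a closed 3-manifold, and the geodesic flow on $U$ is Anosov. The weak stable foliation is transverse to the circle fibers, so the foliations are orientable.

The angle $\theta$ measured from $V$ identifies the part of $U$ over $\Sigma$ with $\Sigma\times\mathbb R/2\pi\mathbb Z$. The rest of $U$ is a solid torus.

**Lemma 3.2.** *The meridian of this solid torus has class $e[\partial\Sigma]-k[\text{fiber}]$.*

*Proof.* The cone disc is the quotient of a smooth disc $D$ by a rotation of order $e$. The meridian is the image of the restriction to $\partial D$ of a unit vector field $Z$ defined on $D$. It projects onto $\partial\Sigma$ with degree $e$, if we orient it accordingly.

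Along this curve, $Z$ makes one positive turn relative to the tangent vector of $\partial\Sigma$. Indeed, we run along $\partial D$ against its boundary orientation. By the Poincaré–Hopf formula, that tangent vector makes $\chi(\Sigma)=1-2g$ turns relative to $V$ each time it goes around $\partial\Sigma$. So $Z$ makes $1+e(1-2g)=-k$ turns relative to $V$. ∎

It follows that the cover $\Sigma\times\mathbb R/2\pi k\mathbb Z\to\Sigma\times\mathbb R/2\pi\mathbb Z$ extends to a $k$-fold cover $M\to U$. The manifold $M$ is the Dehn filling of $\Sigma\times\mathbb R/2\pi k\mathbb Z$ along $e[\partial\Sigma]-[\text{fiber}]$. Thus
$$M=\mathrm{OB}(\Sigma,\tau_\partial^{\sigma e}),$$
with pages $\Sigma\times\{\theta\}$, where $\sigma=\pm1$ depends only on conventions. Let $X$ be the lift of the geodesic vector field to $M$. It is Anosov and volume preserving, hence transitive.

It suffices to prove Theorem 3.1 for $\mathrm{OB}(\Sigma,\tau_\partial^{\sigma e}\varphi)$. Indeed, if $\sigma=-1$, we apply this result to $\varphi^{-1}$, which has a word of the same height, and reverse the orientation.

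### 3.2. The surgeries

Write $\varphi$ as a word of height at most $k$. Number its curves $c_1,\dots,c_r$ in the order in which the twists are to be met as $\theta$ increases. Put $t_0=0$ and $t_i=t_{i-1}+2\pi h(c_i)$, so that $t_r\leq2\pi k$. Choose a lift $\theta_i$ of the angle of $c_i$ such that the annulus
$$A_i=\{(x,\theta): x\in c_i,\ \theta_i(x)\leq\theta\leq\theta_i(x)+\pi\}$$
lies in the slab $\Sigma\times(t_{i-1},t_i)$. These slabs are pairwise disjoint. The graph $\gamma_i$ of $\theta_i$ is a periodic orbit of $X$ and a boundary component of $A_i$.

An isotopy supported in the $i$-th slab and preserving each circle fiber moves $\gamma_i$ to a copy of $c_i$ in a page. It preserves the framing of $\gamma_i$ given by $\partial_\theta$. This framing is the page framing after the isotopy, because $\partial_\theta$ is transverse to the pages. It is also the stable framing, because $\partial_\theta$ is transverse to the weak stable foliation.

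By Fact 2.2, suitable indices $n_{\gamma_i}$ turn $M$ into $\mathrm{OB}(\Sigma,\tau_\partial^{\sigma e}\varphi)$. This manifold therefore carries a transitive Anosov flow with orientable foliations.

### 3.3. The Reeb property

The indices $n_{\gamma_i}$ may have both signs. For surgeries on a geodesic flow along disjoint simple geodesics, Bonatti and Iakovoglou [BI] showed that the flow stays $\mathbb R$-covered. Our geodesics cross each other, and we use the disjointness of the slabs instead.

Choose a finite family $\mathcal G$ of simple closed geodesics of $\Sigma$ which contains the $c_i$ and cuts $O$ into discs, one of which contains the cone point. Each member of $\mathcal G$ crosses another one. The complementary discs have bounded lifts to the universal orbifold cover, so every other geodesic of $O$ also crosses a member of $\mathcal G$.

Let $L\subset M$ be the union of the orbits that project onto members of $\mathcal G$, with either orientation. The torus over each $c\in\mathcal G$ is cut by the orbits it contains into annuli, whose interiors are transverse to $X$. These are the classical Birkhoff annuli. Let $\mathcal A$ be the set of all of them, co-oriented by $X$. It contains $A_1,\dots,A_r$.

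**Lemma 3.3.** *Each $A\in\mathcal A$ lifts to a properly embedded surface $\widehat A\subset\widehat M$ transverse to $\widehat X$. If $\gamma$ is a boundary component of $A$, then $\widehat A\cdot\mu_\gamma=-1$ and $\widehat A\cdot\lambda_\gamma=0$. If $\gamma\subset L$ is not a boundary component of $A$, then $\widehat A\cdot\mu_\gamma=0$ and $\widehat A\cdot\lambda_\gamma=\#(A\cap\gamma)$.*

*Proof.* An orbit of $L$ that is not in $\partial A$ meets $A$ only transversally, at interior points. This gives the last assertion, and transversality along the corresponding boundary circles of $\widehat A$.

Now let $\gamma\subset\partial A$. Use Fermi coordinates $(s,y,\vartheta)$ along the oriented geodesic under $\gamma$. Here $s$ is arc length, $y$ is the signed distance to the left, and $\vartheta$ is the angle from $\partial_s$. These coordinates induce the same orientation of $M$ for every $\gamma$, and we orient $M$ in this way.

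Near $\gamma$, the annulus $A$ is either $\{y=0,\vartheta\geq0\}$ or $\{y=0,\vartheta\leq0\}$. The flow satisfies $\dot y=\sin\vartheta$, and its linearization satisfies $\dot y=\vartheta$. Hence $\widehat A$ is transverse to $\widehat X$ up to the boundary. It is co-oriented by $\partial_y$ in the first case and by $-\partial_y$ in the second. In both cases the meridian $(y,\vartheta)=(\cos u,\sin u)$ crosses it once, negatively. Finally, $\widehat A\cdot\lambda_\gamma=0$ because the stable direction is never vertical. ∎

*Proof of Theorem 3.1.* Fix an integer $K\geq1$. Give weight $m_A=K$ to the annuli $A_1,\dots,A_r$, and weight $m_A=1$ to the other annuli of $\mathcal A$.

In a short flow box around $\widehat A$, a bump function of the flow time defines a closed 1-form $\omega_A$ dual to $\widehat A$. It satisfies $\omega_A(\widehat X)\geq0$, with strict inequality on $\widehat A$. Every orbit of $\widehat X$, including those in $\partial\widehat M$, projects to a geodesic that crosses a member of $\mathcal G$. So it meets some $\widehat A$. By compactness, there is a time $T$ such that every orbit segment of length $T$ meets the open set where $\sum m_A\omega_A(\widehat X)>0$. Averaging $\sum m_A\omega_A$ along the flow over time $T$ gives a cohomologous closed form $\omega$ with $\omega(\widehat X)>0$.

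Each orbit $\gamma\subset L$ bounds two annuli, so $\omega(\mu_\gamma)\leq-2$ by Lemma 3.3. This is the inequality of Proposition 2.3 for the orbits on which no surgery is performed.

The orbit $\gamma_i$ bounds $A_i$, so $\omega(\mu_{\gamma_i})\leq-K$. Moreover, $\gamma_i$ is disjoint from $A_j$ for $j\neq i$, since they lie in different slabs. Hence $\omega(\lambda_{\gamma_i})$ does not depend on $K$. For large $K$ we get
$$\omega(\mu_{\gamma_i}+n_{\gamma_i}\lambda_{\gamma_i})<0\qquad(1\leq i\leq r).$$
Proposition 2.3 completes the proof. ∎

## 4. From the manifold $Y$ to a family of monodromies

### 4.1. An open book with null-homotopic binding

Null-homotopic fibered knots exist in every closed 3-manifold by a theorem of Harer [Ha]. We need one whose monodromy also preserves a framing.

**Lemma 4.1.** *Every closed 3-manifold $Y$ has an open book $(S,\psi)$ such that $S$ has genus at least $5$, the binding is connected and null-homotopic in $Y$, and $\psi$ preserves a framing of $S$.*

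*Proof.* The manifold $Y$ is parallelizable. By the Lutz–Martinet theorem [Ge], it has a contact structure $\xi$ which is trivial as a plane bundle. By Giroux [Gi], $\xi$ is supported by an open book $(S',\psi')$, and also by its positive stabilizations. We may assume that $b=b_1(S')\geq5$.

Choose disjoint arcs $\alpha_1,\dots,\alpha_b$ cutting $S'$ into a disc, and stabilize along all of them. The new page $S$ is obtained by attaching a band at the ends of each $\alpha_i$. The new monodromy is $\psi=\tau_{s_1}\cdots\tau_{s_b}\psi'$, where $s_i$ is the union of $\alpha_i$ and the core of its band.

Cutting $S$ along the disjoint curves $s_i$ gives a planar surface. Its boundary consists of two copies of each $s_i$ and exactly one other circle. Hence $\partial S$ is connected, $S$ has genus $b$, and $\partial S$ is a product of conjugates of the $s_i^{\pm1}$ in $\pi_1S$.

Let $\delta_i$ be the cocore of the $i$-th band. Then $\psi(\delta_i)=\tau_{s_i}(\delta_i)$, so the loop $\delta_i^{-1}\psi(\delta_i)$ is freely homotopic to $s_i^{\pm1}$. In an open book, every arc of a page with ends on the binding is homotopic to its image by the monodromy, relative to its ends. So each $s_i$ is null-homotopic in $Y$, and therefore so is $\partial S$.

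Finally, away from the binding, $\xi$ and the tangent planes of the pages are both transverse to a Reeb field. The tangent bundle along the pages is thus trivial over the mapping torus of $\psi$. A nowhere vanishing section of it gives a homotopy from a framing of $S$ to its image by $\psi$. ∎

We fix such an open book. Let $S_0\subset S$ be the complement of a collar of $\partial S$, chosen so that $\psi$ is supported in the interior of $S_0$. Put $d=\partial S_0$.

### 4.2. A stabilized surface in $S\times[0,1]$

Let $P=S\times[0,1]$, with vertical boundary $\partial_vP=\partial S\times[0,1]$. Fix $n\geq1$, to be chosen in Section 6. Let $(F,\eta)$ be an open book of $S^3$ with connected binding and page of genus $n$, for instance that of a connected sum of $n$ trefoils. The next construction is a fibered form of Zeeman's observation [Ze] that the sum of a knot and its mirror image is doubly slice.

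Two opposite pages of $(F,\eta)$ form a Heegaard surface of $S^3$ of genus $2n$. It bounds two handlebodies $H_0,H_1$, each of which is a thickening of $F$. Applying $\eta$ to every page defines a diffeomorphism of $S^3$ which is the identity near the binding. It preserves $H_0$ and $H_1$, and acts by $\eta_*$ on $\pi_1H_i=\pi_1F$.

Remove from $S^3$ a small ball centred on the binding, and call the remaining ball $B$. Insert $B$ in $P$ in place of a small ball centred on $(S\setminus S_0)\times\{1/2\}$, matching the Heegaard surface with $S\times\{1/2\}$. We obtain a surface $\Sigma\subset P$ with one boundary component and with genus
$$g=\operatorname{genus}(S)+2n.$$
It is the union of $S_0$, the surface $S_1=\Sigma\cap B$, and a pair of pants. It cuts $P$ into two pieces $C_0,C_1$. The piece $C_i$ is a collar of $S\times\{i\}$ with $H_i$ attached along a disc.

The diffeomorphism of $S^3$ above gives a diffeomorphism $\widetilde\rho$ of $P$, supported in $B$ and preserving $\Sigma$. Let $\rho\in\mathrm{Mod}(\Sigma)$ be its restriction. We take the twists $\tau_d$ and $\tau_\partial$ of $S$ to be supported in thin annuli, with $B$ lying between them. Then $\psi\times\mathrm{id}$, $\tau_d\times\mathrm{id}$ and $\tau_\partial\times\mathrm{id}$ preserve $\Sigma$. Their restrictions are again denoted by $\psi$, $\tau_d$ and $\tau_\partial$.

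**Lemma 4.2.** *The manifold $\mathrm{OB}(\Sigma,\psi\rho)$ is diffeomorphic to $Y$. Every framing of $S_0$ preserved by $\psi$ extends to a framing of $\Sigma$ preserved by $\psi\rho$.*

*Proof.* The pair $(S_1,\rho)$ is the boundary connected sum of $(F,\eta)$ and its mirror image. So $\mathrm{OB}(S_1,\rho)=S^3$, and $\mathrm{OB}(\Sigma,\psi\rho)=Y\#S^3$.

By (1), $\rho_*-\mathrm{id}$ is invertible on $H_1(S_1;\mathbb Z)$. The affine action of $\rho$ on the framing classes of $S_1$ therefore has a fixed point. Since $\Sigma$ deformation retracts onto the union of $S_0$, $S_1$ and an arc, any two framings of $S_0$ and $S_1$ extend to $\Sigma$, uniquely up to homotopy. The second assertion follows. ∎

A *reducing curve* is a simple closed curve which is the transverse intersection of $\Sigma$ with a sphere in the interior of $P$. For example, $\partial S_1$ is one. Such a sphere bounds a ball, since $P$ is irreducible, so a reducing curve separates $\Sigma$. Let $R\subset\mathrm{Mod}(\Sigma)$ be the group generated by the twists along reducing curves. It preserves every framing.

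The twist along a reducing curve extends to $P$ as a twist along the sphere. On each $C_i$, this extension is a twist along a disc, so it acts trivially on $\pi_1C_i$. This proves the following.

**Fact 4.3.** *Every $\nu\in R$ extends to a diffeomorphism $\widetilde\nu$ of $P$ which preserves $C_0$ and $C_1$, acts trivially on their fundamental groups, and is a product of diffeomorphisms supported in balls.*

### 4.3. Making the monodromy pseudo-Anosov

Let $\overline\Sigma$ be the closed surface obtained by capping off $\Sigma$ with a disc. For $q\geq1$, let $R_q\subset R$ be generated by the $q$-th powers of the twists along reducing curves.

**Lemma 4.4.** *There is $\nu\in R_q$ such that $\nu\psi\rho$ induces a pseudo-Anosov class on $\overline\Sigma$.*

*Proof.* We first show that no essential simple closed curve of $\overline\Sigma$ is disjoint, up to isotopy, from every reducing curve.

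Heegaard splittings of $S^3$ are standard [Wa]. So $B$ contains two disjoint balls $B_1,B_2$ which meet $\Sigma$ in one-holed tori $Q_1,Q_2$ bounded by reducing curves. Let $\Sigma'$ be obtained from $\Sigma$ by replacing $Q_1$ with a disc in $B_1$. Pushing $B_1$ along a loop of $\Sigma'$ gives a diffeomorphism of $(P,\Sigma)$, which permutes the reducing curves.

Choose a loop that fills the capped-off surface $\overline{\Sigma'}$. By Kra's theorem [Kr], the push is pseudo-Anosov on $\overline\Sigma\setminus Q_1$. The iterates of $\partial Q_2$ then fill $\overline\Sigma\setminus Q_1$. Hence an essential curve disjoint from every reducing curve is isotopic into $Q_1$. By symmetry it is also isotopic into $Q_2$, which is impossible.

A multicurve invariant under a nontrivial power of a twist is disjoint from the curve of that twist. So the image of $R_q$ in $\mathrm{Mod}(\overline\Sigma)$ is infinite and preserves no multicurve. By Ivanov's theorem [Iv], some $\kappa\in R_q$ is pseudo-Anosov on $\overline\Sigma$. Let $\mathcal F^\pm$ be its invariant projective measured foliations.

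A nontrivial power of a twist fixes neither $\mathcal F^+$ nor $\mathcal F^-$. Among the three classes $\tau_{\partial S_1}^{qi}\psi\rho$ with $i=0,1,2$, at most one therefore sends $\mathcal F^+$ to $\mathcal F^-$, and at most one sends $\mathcal F^-$ to $\mathcal F^+$. Choose $i$ for which neither happens. By Papadopoulos [Pa], $\kappa^j\tau_{\partial S_1}^{qi}\psi\rho$ is then pseudo-Anosov on $\overline\Sigma$ for all large $j$. Take $\nu=\kappa^j\tau_{\partial S_1}^{qi}$. ∎

For $\nu\in R$ and $e\geq1$, we set
$$\Phi_e=\tau_\partial^{\,e}\,\tau_d^{-e}\,\nu\psi\rho,\qquad N_e=\mathrm{OB}(\Sigma,\Phi_e).$$

**Proposition 4.5.** *If $\nu$ is given by Lemma 4.4, then $N_e$ is hyperbolic for all large $e$. Each homeomorphism type occurs only finitely many times among the $N_e$.*

*Proof.* Fathi's theorem [Fa] says that, if $f$ is pseudo-Anosov on a closed surface, then $\tau_c^jf$ is pseudo-Anosov for all but at most seven values of $j$. So $\Phi_e$ is pseudo-Anosov on $\overline\Sigma$ for large $e$. It is then pseudo-Anosov on $\Sigma$, because essential non-peripheral curves of $\Sigma$ remain essential in $\overline\Sigma$.

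Let $\mathrm{fd}$ denote the fractional Dehn twist coefficient. It is a quasimorphism of defect at most $1$, and it satisfies $\mathrm{fd}(\tau_\partial^e\varphi)=e+\mathrm{fd}(\varphi)$ [IK]. It vanishes on $\tau_d^{-e}$, which fixes an essential arc. Thus
$$\mathrm{fd}(\Phi_e)\geq e-|\mathrm{fd}(\nu\psi\rho)|-1.$$

By Ito and Kawamuro [IK, Section 8], an open book with connected binding, pseudo-Anosov monodromy and $|\mathrm{fd}|>1$ is hyperbolic. By Hedden and Mark [HM], $|\mathrm{fd}|$ is bounded on the open books with connected binding of any fixed closed 3-manifold. Both assertions follow. ∎

## 5. The open books $N_e$ split $Y\times[0,1]$

**Proposition 5.1.** *For every $\nu\in R$ and every $e$, the manifold $N_e$ satisfies items 2 and 3 of Theorem 1.3.*

*Proof.* Consider the diffeomorphism of $P$ given by
$$\widetilde\Phi=(\tau_\partial^e\tau_d^{-e}\times\mathrm{id})\circ\widetilde\nu\circ(\psi\times\mathrm{id})\circ\widetilde\rho.$$
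It is the identity near $\partial_vP$, it preserves $C_0$ and $C_1$, and it restricts to $\Phi_e$ on $\Sigma$. For an invariant submanifold $Q\subset P$, let $\mathrm{OB}(Q)$ be the union of the mapping torus of $\widetilde\Phi|_Q$ with $(Q\cap\partial_vP)\times D^2$. Then $\mathrm{OB}(\Sigma)=N_e$ cuts the 4-manifold $\mathrm{OB}(P)$ into the two pieces $W_i=\mathrm{OB}(C_i)$.

*The total space.* The curves $d$ and $\partial S$ are parallel in $S$, so $\tau_\partial^e\tau_d^{-e}$ is isotopic to the identity of $S$. By Cerf's theorem [Ce], a diffeomorphism supported in a 3-ball is isotopic to the identity within that ball. Hence $\widetilde\Phi$ is isotopic to $\psi\times\mathrm{id}$ relative to $\partial_vP$. It follows that $\mathrm{OB}(P)\cong Y\times[0,1]$, with ends $Y_i=\mathrm{OB}(S\times\{i\})$.

*The two pieces.* We treat $W_0$, the case of $W_1$ being identical. Take a base point on $\partial S\times\{0\}$. Join it to $H_0$ by an arc that crosses the support of $\tau_\partial\times\mathrm{id}$ once and avoids the supports of $\tau_d\times\mathrm{id}$ and $\psi\times\mathrm{id}$.

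Relative to $S\times\{0\}$, the piece $C_0$ is homotopy equivalent to $S\vee\Gamma$. Here $\Gamma$ is a wedge of circles representing free generators $x_1,\dots,x_{2n}$ of $\pi_1H_0=\pi_1F$. Let $\beta\in\pi_1S$ be the boundary class. By Fact 4.3 and the choice of the arc,
$$\widetilde\Phi_*(x_j)=\beta^{\pm e}\,\eta_*(x_j)\,\beta^{\mp e}.$$

Let $t$ be the loop traced by the base point in the mapping torus. Relative to $Y_0$, the manifold $W_0$ is homotopy equivalent to $Y_0\vee\Gamma$ with $2n$ discs attached along the loops
$$t\,x_j\,t^{-1}\,\widetilde\Phi_*(x_j)^{-1}.$$
The loop $t$ bounds a meridian disc of the binding. The loop $\beta$ is null-homotopic in $Y_0$ by Lemma 4.1. So the attaching loops are homotopic in $Y_0\vee\Gamma$ to $x_j\,\eta_*(x_j)^{-1}$.

Consequently $W_0\simeq Y_0\vee\Delta$ relative to $Y_0$, where $\Delta$ is the 2-complex of the presentation
$$\langle x_1,\dots,x_{2n}\mid x_j=\eta_*(x_j)\rangle.$$
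By (1), this presents $\pi_1\mathrm{OB}(F,\eta)=\pi_1S^3=1$. A simply connected finite 2-complex with Euler characteristic $1$ is contractible. Hence $Y_0\hookrightarrow W_0$ is a homotopy equivalence, which proves item 2.

*The projection.* The projection of $Y\times[0,1]$ restricts to a retraction $W_0\to Y_0$, which is therefore a homotopy equivalence. With any local coefficients, the homology and cohomology of $(W_0,Y_0)$ vanish. By Poincaré–Lefschetz duality, so do those of $(W_0,N_e)$. Finally, $N_e$ is homologous to $Y_0$, so $p$ has degree one when $N_e$ is oriented accordingly. This proves item 3. ∎

## 6. Proof of Theorem 1.3

The order of the choices matters. We first fix the cost of the twist $\tau_d^{-1}$, then the genus of $\Sigma$, then $\nu$, and finally $e$.

*The cost of $\tau_d^{-1}$.* Take $(S,\psi)$ from Lemma 4.1. Fix a framing $V$ of $S_0$ preserved by $\psi$, and a hyperbolic metric on $S_0$ with geodesic boundary $d$. The boundary twist $\tau_d^{-1}$ of $S_0$ preserves $V$. By Theorem 2.1, it is a word in twists along admissible curves of $S_0$. Represent these curves by geodesics of $S_0$, and let $h_0$ be the height of the word.

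*The genus.* Choose $n$ so large that $g=\operatorname{genus}(S)+2n$ satisfies
$$2g-1>h_0.$$
Build $\Sigma$ as in Section 4.2, and extend $V$ to $\Sigma$ by Lemma 4.2. Extend the metric of $S_0$ to a hyperbolic metric on $\Sigma$ of the type used in Section 3. This is possible because a hyperbolic surface with one cusp and one geodesic boundary component can have any boundary length. Neither $V$ nor the metric has changed on $S_0$, so our word for $\tau_d^{-1}$ still has height $h_0$.

*The class $\nu$.* Put $q=m!$, and take $\nu\in R_q$ from Lemma 4.4. The class $\nu\psi\rho$ preserves $V$. By Theorem 2.1, it is a word in admissible twists of $\Sigma$, of some height $h_1$.

*The exponent.* Let $e$ be a large multiple of $q$. The class $\tau_d^{-e}\nu\psi\rho$ is a word of height $eh_0+h_1$. As soon as $e>h_1$, we have
$$eh_0+h_1\leq e(2g-2)+e-1=e(2g-1)-1.$$
Theorem 3.1 therefore gives item 1 for $N_e$. By Proposition 4.5, the manifolds $N_e$ are hyperbolic for large $e$, and they represent infinitely many homeomorphism types. Proposition 5.1 gives items 2 and 3.

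It remains to prove item 4. Let $G$ be a group of order at most $m$. The $q$-th power of a twist along $c$ changes each loop by inserting conjugates of $c^{\pm q}$. It therefore acts trivially on $\mathrm{Hom}(\pi_1\Sigma,G)$. So $\Phi_e$ and $\psi\rho$ act in the same way on this set. By (1) and Lemma 4.2,
$$|\mathrm{Hom}(\pi_1N_e,G)|=|\mathrm{Hom}(\pi_1Y,G)|.$$
Since $p$ has degree one, it is surjective on fundamental groups. The induced map $\mathrm{Hom}(\pi_1Y,G)\to\mathrm{Hom}(\pi_1N_e,G)$ is thus injective, and hence bijective. ∎
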